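# A short proof of the Gaussian-mixture central limit theorem for open quantum walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carbone, Girotti and Melchor Hernandez proved that the rescaled position of every homogeneous open quantum walk with finite-dimensional internal space approaches an explicit mixture of Gaussians. We prove the full theorem from linear algebra and Lévy's continuity theorem. The initial state is an invariant state plus a term $\xi-\mathcal L\xi$. That term only measures the difference between deleting the last and the first step of a path, so it vanishes on rescaling. The proof needs no change of measure, analytic perturbation theory or structure theorem for channels, and it has no separate cases for transience or periodicity.

## 1. The theorem

**The walk.** Let $\mathfrak h$ be a finite-dimensional Hilbert space. Fix steps $s_1,\dots,s_v\in\mathbb R^d$ and operators $L_1,\dots,L_v$ on $\mathfrak h$ with $\sum_jL_j^*L_j=1$. Put
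$$\mathcal L(x)=\sum_jL_jxL_j^*,\qquad \mathcal L^*(x)=\sum_jL_j^*xL_j .$$
A *state* is a positive operator of trace one. An operator $x$ is *invariant* if $\mathcal Lx=x$.

For a word $w=(j_1,\dots,j_n)$, write $L_w=L_{j_n}\cdots L_{j_1}$ and $s_w=s_{j_1}+\dots+s_{j_n}$. For every operator $x$ on $\mathfrak h$, define the complex measure
$$\mu_n^x=\sum_{|w|=n}\operatorname{Tr}(L_wxL_w^*)\,\delta_{s_w}.$$
It is linear in $x$.

Start the walk of [APSS] in the state $\rho=\sum_k\rho(k)\otimes|k\rangle\langle k|$, where $k$ runs over the lattice, and put $\sigma=\sum_k\rho(k)$. By the definition of the walk, the displacement $X_n-X_0$ has law $\mu_n^\sigma$. Let $\mathbb P_{\rho,n}$ be the law of $(X_n-X_0)/\sqrt n$.

**Blocks and weights.** An *enclosure* is a subspace $V$ with $L_jV\subset V$ for all $j$. It is *minimal* if it is nonzero and contains no other nonzero enclosure. Let $p_V$ be the orthogonal projection onto $V$. Let $B(V)$ be the space of operators with $x=p_Vxp_V$, and $B_0(V)$ its subspace of traceless operators. Each map $x\mapsto L_jxL_j^*$ preserves $B(V)$.

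Join two minimal enclosures if they are not orthogonal. The spans of the connected components of this graph are the *blocks* $\chi_\alpha$. They are mutually orthogonal enclosures, so there are finitely many.

If $p$ projects onto an enclosure and $p'=1-p$, then $p'L_j=p'L_jp'$ and $pL_jp'=pL_j-L_jp$. Hence
$$\mathcal L^*(p)-p=p'-\mathcal L^*(p')=p'\mathcal L^*(p)p'=\sum_j(pL_j-L_jp)^*(pL_j-L_jp). \tag{1}$$
So the sequence $\mathcal L^{*n}(p)\le1$ increases, and we may define
$$A(\chi_\alpha)=\lim_n\mathcal L^{*n}(p_{\chi_\alpha}),\qquad a_\alpha(\rho)=\operatorname{Tr}\big(A(\chi_\alpha)\sigma\big).$$

**Means and covariances.** Let $V$ be a minimal enclosure. Lemma 1 below shows that $B(V)$ contains a unique invariant state $\tau_V$, and that $\mathrm{id}-\mathcal L$ is invertible on $B_0(V)$. Put
$$m_V=\sum_j\operatorname{Tr}(L_j\tau_VL_j^*)\,s_j .$$
For $u\in\mathbb R^d$, let $y_j=u\cdot(s_j-m_V)$ and $\mathcal K_r(x)=\sum_jy_j^r\,L_jxL_j^*$ for $r=1,2$. Since $\operatorname{Tr}\mathcal K_1\tau_V=0$, we can define $\eta\in B_0(V)$ and $D_V$ by
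$$\eta-\mathcal L\eta=\mathcal K_1\tau_V,\qquad \langle u,D_Vu\rangle=\operatorname{Tr}(\mathcal K_2\tau_V+2\mathcal K_1\eta). \tag{2}$$
By uniqueness, $\eta$ is Hermitian and linear in $u$. Thus (2) defines a real symmetric matrix $D_V$.

Finally, let $\operatorname{dist}$ be the Fortet–Mourier distance,
$$\operatorname{dist}(P,Q)=\sup\big\{|P(f)-Q(f)|:\ \|f\|_\infty+\operatorname{Lip}(f)\le1\big\}.$$

**Theorem** ([CGM, Theorems 1.1 and 4.4]). *The pair $(m_V,D_V)$ takes the same value $(m_\alpha,D_\alpha)$ for all minimal enclosures $V\subset\chi_\alpha$. Each $D_\alpha$ is positive semidefinite, the weights $a_\alpha(\rho)$ sum to one, and*
$$\operatorname{dist}\Big(\mathbb P_{\rho,n},\ \sum_\alpha a_\alpha(\rho)\,\mathcal N(\sqrt n\,m_\alpha,D_\alpha)\Big)\longrightarrow0 .$$

Nothing further is assumed about $\mathcal L$ or $\rho$, and the Gaussians may be degenerate. Section 4 checks that the blocks and parameters above are exactly those of [CGM].

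## 2. Previous work and what is new

Attal, Guillotin-Plantard and Sabot [AGS] proved the central limit theorem when $\mathcal L$ has a unique invariant state, and treated certain block-diagonal walks. They used a Poisson equation, the martingale central limit theorem and an ergodic theorem for quantum trajectories. Carbone and Pautrat [CP] gave a spectral proof in the irreducible case. Ko and Yoo [KY] obtained mixtures under additional hypotheses.

The general theorem is due to Carbone, Girotti and Melchor Hernandez [CGM], and theirs is the only complete proof I know. Benoist, Greggio and Pellegrini [BGP] later studied the selection of invariant subspaces for general channels. They also announce a companion work on limit theorems, which I have not seen.

The contribution here is the proof. It replaces each of the three main parts of the argument in [CGM].

| Task | In [CGM] | Here |
|---|---|---|
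| Handle the transient part and separate the components | A martingale change of measure for each enclosure, and the peripheral spectrum of a compressed channel, using the absorption theory of [CG] | Delete the first or the last step (Lemma 2) |
| Obtain one Gaussian | Perron–Frobenius theory, analytic perturbation theory, a spectral gap, Bryc's theorem, and a separate argument for periodic channels | Two linear equations and a telescoping sum (Lemma 3) |
| Compare enclosures in one block | The tensor-product structure theorem for channels, and the description of their fixed points | Identity (1) (Lemma 4) |

Beyond linear algebra, we use only two textbook facts [D, §9.8 and Theorem 11.3.3]:

* If characteristic functions converge pointwise to that of a law on $\mathbb R^d$, then the laws converge weakly to it.
* The distance $\operatorname{dist}$ metrizes weak convergence.

The proof also gives an estimate not stated in [CGM]. Before any rescaling, the law of $X_n-X_0$ stays within a bounded Wasserstein distance of a fixed mixture of stationary walks, uniformly in $n$ and $\rho$. This is (6) below.

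Several ingredients have precedents.

* Lemma 1 is standard (see [BN] and [W, Chapter 6]). We prove it so that no work is hidden.
* The principle that a time shift lets one change the initial law in a limit theorem goes back to Eagleson [E] and Zweimüller [Z] in ergodic theory. Pathirana [P] uses such a comparison for quantum trajectories under a forgetting hypothesis. Cesàro limits of the initial state are applied to shift-invariant events in [BGP].
* Lemma 3 uses the classical method of correctors. Guţă [G], following Davies, used a second-order expansion of contractions to prove a central limit theorem for mixing channels.
* The conclusion of Lemma 4 is derived in [BGP] from the structure theorem.

## 3. Proof

We repeatedly use the following bound, in which $\|\cdot\|_1$ is the trace norm:
$$\sum_{|w|=n}\|L_wxL_w^*\|_1\le\|x\|_1. \tag{3}$$
For $x=|a\rangle\langle b|$ it is the Cauchy–Schwarz inequality, because $\sum_{|w|=n}\|L_wa\|^2=\|a\|^2$. The general case follows from the singular value decomposition.

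**Lemma 1 (invariant states).**

*(a) If $V$ is an enclosure, every state $\sigma\in B(V)$ can be written as $\sigma=\omega+\xi-\mathcal L\xi$, where $\xi\in B(V)$ and $\omega=\lim_N\frac1N\sum_{k<N}\mathcal L^k\sigma$ is an invariant state.*

*(b) If $V$ is minimal, $B(V)$ contains a unique invariant state $\tau_V$. Its support is $V$, and $\mathrm{id}-\mathcal L$ is a bijection of $B_0(V)$.*

*(c) Every invariant state is a finite convex combination of states $\tau_V$.*

*Proof.* (a) Work in $B(V)$. The Cesàro means of $\mathcal L$ are the identity on the kernel of $\mathrm{id}-\mathcal L$. By telescoping and (3), they tend to zero on its range. So the kernel and the range meet only in $0$, and by dimension they are complementary. The component of $\sigma$ in the kernel is its Cesàro limit, which is a state.

(b) If $\omega\ge0$ is invariant, then $L_j\omega L_j^*\le\omega$, so the support of $\omega$ is an enclosure. Thus a positive invariant element of $B(V)$ is zero or has support $V$. By (a), there is an invariant state $\tau_V\in B(V)$.

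Given an invariant Hermitian $x\in B(V)$, take the largest real $c$ with $x-c\tau_V\ge0$. This difference is singular on $V$, so it is zero. Taking real and imaginary parts, we see that all invariant elements of $B(V)$ are multiples of $\tau_V$. Hence $\mathrm{id}-\mathcal L$ maps $B_0(V)$ injectively into itself, and so bijectively.

(c) Given a nonzero invariant $\omega\ge0$, choose a minimal enclosure $V$ in its support. Take the largest $c>0$ with $\omega-c\tau_V\ge0$. This difference is invariant and has smaller rank. Repeat until it is zero. ∎

The next lemma is the main step. It reduces the theorem to invariant initial states. Put $M=\max_j|s_j|$.

**Lemma 2 (deleting a step).** *For every operator $\xi$, every $n$ and every Lipschitz function $f$,*
$$\big|\mu_n^{\xi-\mathcal L\xi}(f)\big|\le2M\,\|\xi\|_1\operatorname{Lip}(f).$$

*Proof.* Give each word $w=(j_1,\dots,j_{n+1})$ the weight $\operatorname{Tr}(L_w\xi L_w^*)$. Summing over the last letter gives the weights that define $\mu_n^\xi$. Summing over the first letter gives those that define $\mu_n^{\mathcal L\xi}$. Therefore
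$$\mu_n^{\xi-\mathcal L\xi}(f)=\sum_{|w|=n+1}\operatorname{Tr}(L_w\xi L_w^*)\,\big[f(s_w-s_{j_{n+1}})-f(s_w-s_{j_1})\big].$$
The bracket has modulus at most $2M\operatorname{Lip}(f)$. Apply (3). ∎

**Lemma 3 (one Gaussian).** *Let $V$ be a minimal enclosure and let $S_n$ have law $\mu_n^{\tau_V}$. Then $D_V\ge0$, and $(S_n-nm_V)/\sqrt n$ converges in law to $\mathcal N(0,D_V)$.*

*Proof.* Fix $u\in\mathbb R^d$, and write $\tau=\tau_V$ and $q=\langle u,D_Vu\rangle$. By (2) and Lemma 1(b), there is a unique $\zeta\in B_0(V)$ with
$$\zeta-\mathcal L\zeta=\mathcal K_2\tau+2\mathcal K_1\eta-q\tau .$$
For complex $z$ with $|z|\le1$, put
$$\mathcal T_z(x)=\sum_je^{zy_j}L_jxL_j^*,\qquad x_z=\tau+z\eta+\tfrac{z^2}2\zeta .$$
Then $\mathcal T_z=\mathcal L+z\mathcal K_1+\frac{z^2}2\mathcal K_2+O(|z|^3)$. The equations for $\eta$ and $\zeta$ give
$$\begin{aligned}
\mathcal T_zx_z&=\tau+z(\mathcal L\eta+\mathcal K_1\tau)+\tfrac{z^2}2(\mathcal L\zeta+2\mathcal K_1\eta+\mathcal K_2\tau)+O(|z|^3)\\
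&=\tau+z\eta+\tfrac{z^2}2(\zeta+q\tau)+O(|z|^3)\\
&=e^{qz^2/2}x_z+O(|z|^3).
\end{aligned}\tag{4}$$

Take $z=i/\sqrt n$ and $\theta=e^{-q/(2n)}$. By (3), $\mathcal T_z$ is a contraction in trace norm. Also $\theta^k\le e^{|q|/2}$ for $0\le k\le n$. Hence
$$\mathcal T_z^nx_z-\theta^nx_z=\sum_{k=0}^{n-1}\theta^{\,n-1-k}\,\mathcal T_z^k(\mathcal T_zx_z-\theta x_z)=O(n\cdot n^{-3/2}).$$
Since $x_z-\tau=O(n^{-1/2})$, contractivity lets us replace $x_z$ by $\tau$ on the left. Taking the trace gives
$$\mathbb E\,e^{iu\cdot(S_n-nm_V)/\sqrt n}=\operatorname{Tr}\mathcal T_z^n\tau=e^{-q/2}+O(n^{-1/2}).$$
The left side has modulus at most one, so $q\ge0$. Lévy's continuity theorem finishes the proof. ∎

**Lemma 4 (one law per block).** *If the minimal enclosures $V$ and $W$ are not orthogonal, then $\mu_n^{\tau_V}=\mu_n^{\tau_W}$ for all $n$.*

*Proof.* Let $p=p_V$ and take the trace of (1) against $\tau_W$. The left side gives zero by invariance. Since $\tau_W$ has support $W$, we get $pL_j=L_jp$ on $W$. So the map $J:B(W)\to B(V)$, $Jx=pxp$, satisfies
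$$J(L_jxL_j^*)=L_j(Jx)L_j^*\quad\text{for all }j,$$
and in particular $J\mathcal L=\mathcal LJ$.

Thus $J\tau_W$ is positive and invariant. It is nonzero because $V\not\perp W$, so $J\tau_W=c\tau_V$ with $c>0$. Moreover, $J$ maps $B_0(W)=(\mathrm{id}-\mathcal L)B_0(W)$ into the range of $\mathrm{id}-\mathcal L$, which consists of traceless operators. Hence $\operatorname{Tr}Jx=c\operatorname{Tr}x$ on all of $B(W)$. For $x=L_w\tau_WL_w^*$ this reads
$$c\operatorname{Tr}(L_w\tau_VL_w^*)=c\operatorname{Tr}(L_w\tau_WL_w^*).\qquad∎$$

**Proof of the theorem.** By Lemma 4, all minimal enclosures $V\subset\chi_\alpha$ give the same law $\mu_n^{\tau_V}$, which we call $\mu_{n,\alpha}$. They therefore give the same $m_V$, which is the mean of $\mu_{1,\alpha}$. By Lemma 3 they also give the same $D_V\ge0$.

By Lemma 1(a), applied to $\mathfrak h$, and Lemma 1(c),
$$\sigma=\omega+\xi-\mathcal L\xi,\qquad\omega=\sum_kc_k\tau_{V_k},$$
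where the sum is a finite convex combination. A convergent sequence has the same limit as its Cesàro means. Each $V_k$ lies in one block and is orthogonal to the others. Hence
$$a_\alpha(\rho)=\lim_n\operatorname{Tr}(p_{\chi_\alpha}\mathcal L^n\sigma)=\operatorname{Tr}(p_{\chi_\alpha}\omega)=\sum_{k:\,V_k\subset\chi_\alpha}c_k. \tag{5}$$
So the weights sum to one, and $\mu_n^\omega=\sum_\alpha a_\alpha(\rho)\mu_{n,\alpha}$. Lemma 2 now gives
$$\Big|\mu_n^\sigma(f)-\sum_\alpha a_\alpha(\rho)\,\mu_{n,\alpha}(f)\Big|\le2M\|\xi\|_1\operatorname{Lip}(f). \tag{6}$$

Let $\nu_{n,\alpha}$ be the image of $\mu_{n,\alpha}$ under $s\mapsto(s-nm_\alpha)/\sqrt n$. Apply (6) to $f(\cdot/\sqrt n)$, and use the convexity and translation invariance of $\operatorname{dist}$:
$$\operatorname{dist}\Big(\mathbb P_{\rho,n},\sum_\alpha a_\alpha(\rho)\mathcal N(\sqrt n\,m_\alpha,D_\alpha)\Big)\le\frac{2M\|\xi\|_1}{\sqrt n}+\max_\alpha\operatorname{dist}\big(\nu_{n,\alpha},\mathcal N(0,D_\alpha)\big).$$
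The right side tends to zero by Lemma 3. ∎

**Remark.** We can choose $\xi$ linearly in $\sigma$, so that $\|\xi\|_1$ is bounded over all states. Both (6) and the convergence in the theorem are therefore uniform in $\rho$. We also never used that the $s_j$ are distinct or lie in a lattice. In particular, the proof covers walks with several Kraus operators per step.

## 4. Agreement with the formulation in [CGM]

This section only compares definitions. The proof above does not depend on it.

**Enclosures.** In [CGM], $V$ is an enclosure if $\mathcal L$ preserves the positive operators supported in $V$. This agrees with our definition, because for $x\ge0$ the support of $\mathcal Lx$ is $\sum_jL_j(\operatorname{supp}x)$.

**Blocks and weights.** In [CGM], the $\chi_\alpha$ are minimal among the nonzero enclosures $\chi$ with the following property: every minimal enclosure is contained in $\chi$ or orthogonal to it.

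Our blocks have this property. Conversely, a nonzero enclosure with this property contains some minimal enclosure. It then contains all neighbours of that enclosure in our graph, and by induction a whole block. Since distinct blocks are orthogonal, the two definitions agree.

By Lemma 1(b,c), the blocks sum to the recurrent space, which is the span of the supports of the invariant states. The weights are defined by the same formula as in [CGM, Lemma 4.3].

**Means and covariances.** The formula for $m_V$ is the same as in [CGM]. Put $b=u\cdot m_V$ and
$$\mathcal L'_u(x)=\sum_j(u\cdot s_j)L_jxL_j^*,\qquad\mathcal L''_u(x)=\sum_j(u\cdot s_j)^2L_jxL_j^* .$$
Then $\mathcal K_1=\mathcal L'_u-b\mathcal L$ and $\mathcal K_2=\mathcal L''_u-2b\mathcal L'_u+b^2\mathcal L$. So (2) becomes
$$\eta-\mathcal L\eta=\mathcal L'_u\tau_V-b\tau_V,\qquad\langle u,D_Vu\rangle=\operatorname{Tr}\mathcal L''_u\tau_V+2\operatorname{Tr}\mathcal L'_u\eta-b^2 .$$
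This is the formula of [CGM, Lemmas 3.4 and 4.2].

The same parameters are also described there as the first two derivatives at $0$ of $\log\lambda_u$. Here $\lambda_u$ is the spectral radius of $x\mapsto\sum_je^{u\cdot s_j}L_jxL_j^*$ on $B(V)$. This description follows from (4) as well. For small real $t$, the operator $x_t$ is Hermitian and $x_t\ge\tau_V/2$. So, for some constant $C$,
$$(e^{qt^2/2}-C|t|^3)\,x_t\le\mathcal T_tx_t\le(e^{qt^2/2}+C|t|^3)\,x_t .$$
The map $\mathcal T_t$ is positive, so these inequalities can be iterated. Every Hermitian element of $B(V)$ lies between two multiples of $x_t$. By Gelfand's formula, the spectral radius of $\mathcal T_t$ on $B(V)$ is therefore $e^{qt^2/2}+O(|t|^3)$. This radius equals $e^{-tb}\lambda_{tu}$, and so
$$\log\lambda_{tu}=t\,u\cdot m_V+\tfrac{t^2}2\langle u,D_Vu\rangle+O(|t|^3).$$
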